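\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\hK}{\widehat K}
\newcommand{\hE}{\widehat{\mathbb E}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{\bf Exact Norm Formulas for Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
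Pham and Zhang characterized square integrable semimartingales by an equivalent norm of quasimartingale type. We replace the equivalence by an identity. In any filtration and for every $0<p<\infty$, the $p$-th moment of the total variation of the drift is one of the two extreme limits of the $p$-th moments of the conditional variations along fine partitions. We bound the other extreme sharply, and compute it when the filtration carries a Brownian motion. We also give criteria for the existence of a semimartingale between two barriers. Finally, we disprove the Doob--Meyer conjecture of Pham and Zhang for $G$-submartingales, and prove a version of it for quasi-continuous processes.
\end{abstract}

\section{Introduction}

The value process $Y$ of a control problem or a game usually comes with a representation formula, while its martingale part and its drift do not. It is therefore useful to recover the total variation $K_T$ of the drift from the conditional variations
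\[
V_\pi(Y)=\sum_i\big|\E[Y_{\tau_{i+1}}-Y_{\tau_i}\,|\,\cF_{\tau_i}]\big|
\]
along partitions $\pi=(\tau_i)$. For first moments this is the theory of quasimartingales, see Rao \cite{Rao2}. Pham and Zhang \cite[Theorems 2.6 and 2.7]{PZ} treated second moments in a Brownian filtration. They proved that the usual norm of a square integrable semimartingale is equivalent to $\|\sup_t|Y_t|\|_2+\sup_\pi\|V_\pi(Y)\|_2$. Klimsiak and Rzymowski \cite{KR} recently extended this to all filtrations and all $p\ge1$. Both works use all partitions into stopping times, and their upper bounds for $K_T$ involve an unspecified constant and an additional norm of $Y$.

Our main result is an exact formula. As the mesh tends to zero, $\|K_T\|_p$ is the lower limit of $\|V_\pi(Y)\|_p$ if $p\ge1$, and the upper limit if $0<p\le1$. The opposite limit differs from it at most by the factor $\Gamma(1+p)^{1/p}$, which is optimal. If the filtration carries a Brownian motion, we compute this opposite limit for every $Y$: one multiplies each jump of $K$ by an independent exponential variable. It follows that any single sequence of partitions with vanishing mesh, for instance the dyadic one, decides whether $Y$ is a semimartingale with $K_T\in L^p$. For $p=2$ we obtain a form of the Pham--Zhang inequality in which both constants are best possible.

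There are two limits because discrete compensators converge weakly (Rao \cite{Rao1}) but in general not strongly (Dellacherie and Dol\'eans-Dade \cite{DD}). Jakubowski \cite{J} and Siorpaes \cite{Si} restore strong convergence by averaging. We instead determine, in the convex order, how large the defect can be.

We next turn to nonlinear expectations. We strengthen the semimartingale criterion of \cite[Section 4]{PZ} and settle the Doob--Meyer conjecture for $G$-submartingales posed there. The conjecture is false, even for a process with Lipschitz paths in the standard model of volatility uncertainty. The conjectured identity does hold for quasi-continuous processes if one uses the weakly compact family of laws which represents Peng's $G$-expectation \cite{Peng}. For related but different decomposition problems see Li, Peng and Song \cite{LPS} and Song \cite{Song}.

We also study Mokobodzki's condition for doubly reflected BSDEs, through the two-barrier functional of \cite{PZ,KR}. For barriers with a common terminal value, a semimartingale lies between them exactly when this functional is bounded in probability. We further obtain an identity for $p=1$ and explicit constants for $p>1$. A counterexample shows that the terminal condition, which is absent from \cite{KR}, cannot be dropped.

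Section 2 contains the norm formulas, Section 3 treats two barriers, and Section 4 treats $G$-expectations. The examples on optimality are in the Appendix.

\section{Norm Formulas for Semimartingales}

Let $(\Omega,\cF,\FF,\PP)$ be a filtered probability space on $[0,T]$ satisfying the usual conditions. We write $\E_\tau$ and $\PP_\tau$ for conditioning on $\cF_\tau$, $Y^\rho$ for the process stopped at $\rho$, $Y^*=\sup_t|Y_t|$, and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for $0<p<\infty$. Let $\DD$ be the space of adapted c\`adl\`ag processes of class (D), with $\|Y\|_\DD=\sup_\tau\E|Y_\tau|$.

A partition is a finite sequence of stopping times $\pi:0=\tau_0\le\dots\le\tau_n=T$. Its mesh is $|\pi|=\|\max_i(\tau_{i+1}-\tau_i)\|_\infty$. We put
\[
\Delta_iY=Y_{\tau_{i+1}}-Y_{\tau_i},\qquad V_\pi(Y)=\sum_{i=0}^{n-1}|\E_{\tau_i}\Delta_iY|.
\]
A semimartingale $Y\in\DD$ is special. We denote its canonical decomposition and the total variation of its drift by
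\[
Y=Y_0+M+A,\qquad K_t=\bigvee_0^tA .
\]
Thus $M$ is a local martingale, and $A$ and $K$ are predictable.

\subsection{Preliminary estimates}

We use the Garsia--Neveu inequality \cite[Chapter VI]{DM}, in discrete and in continuous time. If $C$ is predictable, right continuous and nondecreasing, $C_0=0$, and $1\le p<\infty$, then
\begin{equation}\label{GN}
\E_\tau[C_T-C_\tau]\le\E_\tau\eta\ \text{ for all }\tau\quad\Longrightarrow\quad\|C_T\|_p\le p\|\eta\|_p .
\end{equation}
On integrable adapted nondecreasing processes $C$ with $C_0=0$, the functional $V_\pi$ is additive, and the discrete case of \eqref{GN} gives
\begin{equation}\label{dual}
\E V_\pi(C)=\E C_T,\qquad\|V_\pi(C)\|_p\le p\|C_T\|_p\quad(p\ge1).
\end{equation}

For a predictable time $S>0$, we denote by $S^{(k)}$ an announcing sequence, so that $\cF_{S-}=\bigvee_k\cF_{S^{(k)}}$. Recall that $K_S$ is $\cF_{S-}$-measurable, and so is $\eta\one_{\{\tau<S\}}$ whenever $\eta$ is $\cF_\tau$-measurable. For a stopping time $\rho\le T$ we define the stopping time $\rho^\pi=\min\{\tau_i:\tau_i\ge\rho\}$.

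\begin{lem}\label{loc}
Let $Y\in\DD$ be a semimartingale, let $K_\rho$ be bounded, and put $V^\rho_\pi=\sum_i\one_{\{\tau_i<\rho\}}|\E_{\tau_i}\Delta_iY|$. Then $V_\pi^\rho\le V_\pi(Y)$, with equality on $\{\rho=T\}$, and
\[
\E V_\pi^\rho\le\E K_\rho+2\|Y\|_\DD,\qquad\lim_{|\pi|\to0}\E|V_\pi^\rho-V_\pi(K^\rho)|=0 .
\]
\end{lem}

\begin{proof}
The first assertion is clear. Since
\[
\one_{\{\tau_i<\rho\}}\Delta_iY-\Delta_iY^\rho=\one_{\{\tau_i<\rho\le\tau_{i+1}\}}(Y_{\rho^\pi}-Y_\rho),
\]
we have $\E|V^\rho_\pi-V_\pi(Y^\rho)|\le\E|Y_{\rho^\pi}-Y_\rho|$. This is at most $2\|Y\|_\DD$, and it tends to zero by right continuity and uniform integrability. The local martingale $M^\rho$ is of class (D), so $V_\pi(Y^\rho)=V_\pi(A^\rho)\le V_\pi(K^\rho)$.

By \eqref{dual}, it remains to show that $\liminf\E V_\pi(A^\rho)\ge\E K_\rho$. For continuous adapted $H$ with $|H|\le1$,
\[
\E V_\pi(A^\rho)\ge\E\sum_iH_{\tau_i}\Delta_iA^\rho\longrightarrow\E\int_0^\rho H\,dA .
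\]
Such processes generate the predictable $\sigma$-field and approximate the predictable sign $dA/dK$ in $L^1(d\PP\,dK^\rho)$. The claim follows.
\end{proof}

\begin{lem}\label{ui}
If $Y\in\DD$ is a semimartingale, then $\{V_\pi(Y)\}_\pi$ is bounded in probability. If moreover $K_T\in L^p$ for some $0<p<\infty$, then $\{V_\pi(Y)^p\}_\pi$ is uniformly integrable.
\end{lem}

\begin{proof}
For $\lambda>0$, the time $S=\inf\{t\le T:K_t\ge\lambda\}\wedge(T+1)$ is predictable. Apply Lemma \ref{loc} and Markov's inequality with $\rho=S^{(k)}\wedge T$, and let $k\to\infty$. This gives
\[
\PP(V_\pi(Y)>\mu)\le\PP(K_T\ge\lambda)+\frac{\E[K_T\wedge\lambda]+2\|Y\|_\DD}{\mu},
\]
and proves the first assertion.

Let $p<1$, and denote by $g(\lambda)$ the right side with $\mu=\lambda$. Since $\int_0^\infty\lambda^{p-2}(x\wedge\lambda)\,d\lambda=x^p/(p(1-p))$, we have $\int_1^\infty\lambda^{p-1}g(\lambda)\,d\lambda<\infty$. This yields uniform integrability.

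If $p\ge1$, then $M$ is of class (D), so $V_\pi(Y)\le V_\pi(K\wedge\lambda)+V_\pi((K-\lambda)^+)$. By \eqref{dual}, uniformly in $\pi$, the first term is bounded in $L^{2p}$ and the second is small in $L^p$ for large $\lambda$.
\end{proof}

The exponential law enters through the classical argument behind \eqref{GN}.

\begin{lem}\label{exp}
Let $(\cG_i)$ be a discrete filtration, and let $F_0,\dots,F_{n-1}$ be disjoint events with union $\Lambda\in\cG_0$. Put $W=\sum_i\PP(F_i|\cG_i)$. Almost surely on $\Lambda$, the conditional law $\mu$ of $W$ given $\cG_0$ satisfies $\int\psi\,d\mu\le\int_0^\infty\psi(u)e^{-u}du$ for all convex Lipschitz $\psi$.
\end{lem}

\begin{proof}
Fix $a\ge0$. Let $\nu$ be the first $j$ with $\sum_{i\le j}\PP(F_i|\cG_i)>a$, and $\nu=\infty$ if there is none. Then $(W-a)^+\le\sum_i\one_{\{\nu\le i\}}\PP(F_i|\cG_i)$ and $\{\nu\le i\}\in\cG_i$. Hence
\[
\E[(W-a)^+|\cG_0]\le\sum_i\PP(F_i,\,\nu\le i\,|\,\cG_0)\le\PP(W>a\,|\,\cG_0).
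\]
On $\Lambda$, the function $f(a)=\int(w-a)^+\mu(dw)$ therefore satisfies $f(0)=1$ and $f\le-f'$ a.e. Thus $f(a)\le e^{-a}=\int_0^\infty(u-a)^+e^{-u}du$. Both laws have mean one, and $\psi$ is an affine function plus a positive mixture of the functions $(\cdot-a)^+$.
\end{proof}

\subsection{Moments of the total variation}

Let $e_1,e_2,\dots$ be independent exponential variables with mean one, independent of $\cF$ and defined on a product extension. Let $K^c$ be the continuous part of $K$, enumerate the jump sizes of $K$ measurably as $\delta_1,\delta_2,\dots$, and put
\[
\hK=K^c_T+\sum_j\delta_je_j,\qquad\gamma_p=\|e_1\|_p=\Gamma(1+p)^{1/p}.
\]
The law of $\hK$ does not depend on the enumeration. Given $\cF$, the variable $\hK$ has mean $K_T$ and equals $K_T$ times a convex combination of $1,e_1,e_2,\dots$. By Jensen's inequality,
\begin{equation}\label{jensen}
\|\hK\|_p\ \text{ lies between }\ \|K_T\|_p\ \text{ and }\ \gamma_p\|K_T\|_p .
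\end{equation}
The following theorem is our main result. Infinite values are allowed in it.

\begin{thm}\label{main}
Let $Y\in\DD$ be a semimartingale.

{\rm(i)} If $1\le p<\infty$, then
\[
\liminf_{|\pi|\to0}\|V_\pi(Y)\|_p=\|K_T\|_p,\qquad
\limsup_{|\pi|\to0}\|V_\pi(Y)\|_p\le\|\hK\|_p\le\gamma_p\|K_T\|_p .
\]

{\rm(ii)} If $0<p\le1$, then
\[
\limsup_{|\pi|\to0}\|V_\pi(Y)\|_p=\|K_T\|_p,\qquad
\liminf_{|\pi|\to0}\|V_\pi(Y)\|_p\ge\|\hK\|_p\ge\gamma_p\|K_T\|_p .
\]

{\rm(iii)} If there exists an $\FF$-Brownian motion, then the upper limit in {\rm(i)} and the lower limit in {\rm(ii)} are equal to $\|\hK\|_p$.
\end{thm}

\begin{rem}
For $Y=\one_{[T/2,T]}$ we have $K_T=1$ and $\hK=e_1$. So $\gamma_p$ is optimal for every $p$, already in a Brownian filtration. In that filtration, the lower and upper limits of $\E V_\pi(Y)^2$ are $\E K_T^2$ and $\E[K_T^2+\sum_t|\Delta A_t|^2]$. If $A$ is continuous, then $\|V_\pi(Y)\|_p\to\|K_T\|_p$ in any filtration. The case $p=1$ is classical.
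\end{rem}

We first prove the theorem for bounded nondecreasing processes, and for general convex functions.

\begin{prop}\label{bdd}
Let $K$ be predictable, c\`adl\`ag and nondecreasing, with $K_0=0$ and $K_T\le\lambda$ for a constant $\lambda$. Let $\Phi$ be a continuous convex function on $[0,\infty)$ of polynomial growth. Then
\[
\liminf_{|\pi|\to0}\E\Phi(V_\pi(K))=\E\Phi(K_T),\qquad\limsup_{|\pi|\to0}\E\Phi(V_\pi(K))\le\E\Phi(\hK).
\]
The last inequality is an equality if there exists an $\FF$-Brownian motion.
\end{prop}

\begin{proof}
Write $V_\pi=V_\pi(K)$. By \eqref{dual} and \eqref{jensen}, the variables $V_\pi$ and $\hK$ are bounded in every $L^q$. Replacing $\Phi$ by tangent lines near $0$ and $\infty$, we may thus assume that $\Phi$ is Lipschitz. By orthogonality of martingale differences,
\begin{equation}\label{orth}
\E(V_\pi-K_T)^2=\sum_i\E(\Delta_iK-\E_{\tau_i}\Delta_iK)^2
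=\sum_i\E(\Delta_iK)^2-\sum_i\E(\E_{\tau_i}\Delta_iK)^2 .
\end{equation}
We proceed in five steps.

\medskip
{\it Step 1: the lower bound.} Let $\zeta$ be bounded and let $Z_t=\E_t\zeta$ be c\`adl\`ag. As in \cite{Rao1}, predictability of $K$ gives
\begin{equation}\label{weak}
\E[\zeta V_\pi]=\E\sum_iZ_{\tau_i}\Delta_iK\longrightarrow\E\int_0^TZ_{t-}\,dK_t=\E[\zeta K_T].
\end{equation}
Take $\zeta=\Phi'_+(K_T)$. By convexity, $\liminf\E\Phi(V_\pi)\ge\E\Phi(K_T)$.

\medskip
{\it Step 2: the lower bound is attained.} Fix $\e>0$. Consider the predictable times $\inf\{t:K_t\ge l\e\}\wedge T$ and $l\e\wedge T$, where $1\le l\le1+(\lambda\vee T)/\e$. Arrange them as $R_1\le\dots\le R_m=T$, and put $R_0=0$. The times $R_j$, $j\ge1$, are positive and predictable, and $K$ increases by at most $\e$ on $[R_{j-1},R_j)$. Let $\pi_k$ consist of the times $R_j$ and $\sigma_{j,k}=R_{j-1}\vee R_j^{(k)}$. Then $|\pi_k|\le\e$.

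The intervals $(R_{j-1},\sigma_{j,k}]$ contribute at most $\e\lambda$ to the middle sum in \eqref{orth}. As $k\to\infty$, the increment $K_{R_j}-K_{\sigma_{j,k}}$ converges in $L^2$ to the $\cF_{R_j-}$-measurable variable $J_j=\Delta K_{R_j}\one_{\{R_{j-1}<R_j\}}$. So does $\E_{R_j^{(k)}}J_j$, which is $\cF_{\sigma_{j,k}}$-measurable. Hence the contribution of the intervals $(\sigma_{j,k},R_j]$ tends to zero, and
\[
\limsup_k\E(V_{\pi_k}-K_T)^2\le\e\lambda .
\]
Together with Step 1, this proves the first assertion.

\medskip
{\it Step 3: isolating the jumps.} Fix $\e>0$ and an integer $m\ge\lambda/\e$. Put $S_0=0$ and, for $1\le j\le m$,
\[
S_j=\inf\{t>S_{j-1}:\Delta K_t\ge\e\}\wedge T,\quad
\Lambda_j=\{S_{j-1}<S_j\},\quad\xi_j=\Delta K_{S_j}\one_{\Lambda_j}.
\]
The times $S_j$ are positive and predictable. The process $K-K^c-\sum_j\xi_j\one_{[S_j,T]}$ is nondecreasing. Removing it changes both $V_\pi$ and $\hK$ in $L^1$ by its expected terminal value, which tends to zero with $\e$. To prove the upper bound we may therefore assume that this process vanishes, and that $\hK=K^c_T+\sum_j\xi_je_j$.

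Define
\[
F_{ij}=\Lambda_j\cap\{\tau_i<S_j\le\tau_{i+1}\},\qquad W_j=\sum_i\PP_{\tau_i}(F_{ij}).
\]
By \eqref{dual}, $\|W_j\|_2\le2$. The $i$-th term of $W_j$ vanishes off $\{\tau_i<S_j\}$, so $W_j$ is $\cF_{S_j-}$-measurable. We claim that
\begin{equation}\label{split}
V_\pi-K^c_T-\sum_j\xi_jW_j\longrightarrow0\quad\text{in }L^1\text{ as }|\pi|\to0 .
\end{equation}
Indeed, $V_\pi(K^c)\to K^c_T$ by \eqref{orth}. Next put $\xi_{j,k}=\E_{S_j^{(k)}}\xi_j$. On $\{\tau_i\ge S_j^{(k)}\}$ this variable can be taken out of $\E_{\tau_i}$. Therefore
\[
\E\Big|\sum_i\E_{\tau_i}[\xi_j\one_{F_{ij}}]-\xi_jW_j\Big|
\le3\|\xi_j-\xi_{j,k}\|_2+\lambda\,\PP\big(S_j-S_j^{(k)}\le|\pi|\big).
\]
Let $|\pi|\to0$ and then $k\to\infty$. Since $\xi_j$ is $\cF_{S_j-}$-measurable, \eqref{split} follows.

\medskip
{\it Step 4: the upper bound.} We replace $W_m,\dots,W_1$ by $e_m,\dots,e_1$, one at a time and in this order. Fix $j$ and put $\eta=\sum_{l<j}\xi_lW_l$. This variable depends on $\pi$ and is $\cF_{S_{j-1}}$-measurable. By conditioning on $(e_l)_{l>j}$ and Fatou's lemma, it suffices to show that
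\[
\limsup_{|\pi|\to0}\E\big[\Phi(\eta+c+\xi_jW_j)-\Phi(\eta+c+\xi_je_j)\big]\le0
\]
for each bounded $\cF$-measurable $c\ge0$. Approximate $(c,\xi_j)$ uniformly by variables with finitely many values. It is then enough to prove that $\limsup\E[\one_E\Psi(W_j)]\le0$, where $E\in\cF$, the numbers $c,x\ge0$ are constant, and
\[
\Psi(w)=\one_{\Lambda_j}\Big[\Phi(\eta+c+xw)-\int_0^\infty\Phi(\eta+c+xu)e^{-u}du\Big].
\]

The function $\Psi$ is Lipschitz and $|\Psi(w)|\le C(1+w)$, with deterministic constants independent of $\pi$. Also, $\Psi(W_j)$ is $\cF_{S_j-}$-measurable. So replacing $\one_E$ by $\zeta_k=\PP_{S_j^{(k)}}(E)$ causes an error of at most $3C\|\PP(E|\cF_{S_j-})-\zeta_k\|_2$. This tends to zero as $k\to\infty$, uniformly in $\pi$.

Now fix $k$, and put $\sigma=S_{j-1}\vee S_j^{(k)}$ and $W'=\sum_i\PP_{\tau_i\vee\sigma}(F_{ij})$. The variables $\zeta_k$, $\eta$ and $\one_{\Lambda_j}$ are $\cF_\sigma$-measurable. Lemma \ref{exp} with $\cG_i=\cF_{\tau_i\vee\sigma}$ thus gives $\E[\zeta_k\Psi(W')]\le0$. The $i$-th terms of $W_j$ and $W'$ agree on $\{\tau_i\ge\sigma\}$, and $\sigma<S_j$ on $\Lambda_j$. Hence
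\[
\E|W_j-W'|\le2\sum_i\PP(F_{ij},\,\tau_i<\sigma)\le2\,\PP(0<S_j-\sigma\le|\pi|)\longrightarrow0 .
\]
In view of \eqref{split}, this proves that $\limsup\E\Phi(V_\pi)\le\E\Phi(\hK)$.

\medskip
{\it Step 5: the upper bound is attained.} We return to a general $K$, and let $B$ be an $\FF$-Brownian motion. Fix a deterministic grid $(t_k)$, an integer $N\ge2$, and $0<h<\min_k(t_{k+1}-t_k)$. Put $q=N^{-2/3}$ and $s_{k,i}=t_k+ih/N$. For $0\le i\le N$, let $H_{k,i}$ be the event that each of the first $i$ increments of $B$ along $s_{k,0},s_{k,1},\dots$ lies below its $(1-q)$-quantile. Set
\[
\tau_{k,i}=s_{k,i}\ \text{ on }H_{k,i},\qquad\tau_{k,i}=t_{k+1}\ \text{ otherwise},\qquad\tau_{k,N+1}=t_{k+1}.
\]
These stopping times refine the grid. For $i<N$,
\[
K_{\tau_{k,i+1}}-K_{\tau_{k,i}}\le K_{t_k+h}-K_{t_k}+\lambda\one_{H_{k,i}\setminus H_{k,i+1}},
\qquad\PP_{\tau_{k,i}}(H_{k,i}\setminus H_{k,i+1})\le q .
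\]
The last increment is at most $\lambda\one_{H_{k,N}}$. So $[t_k,t_{k+1}]$ contributes at most
\[
2N\,\E(K_{t_k+h}-K_{t_k})^2+2N\lambda^2q^2+\lambda^2(1-q)^N
\]
to the last sum in \eqref{orth}. This is arbitrarily small if we take first $N$ large and then $h$ small.

Thus there are partitions $\pi_n$ with $|\pi_n|\to0$ along which that sum tends to zero. Moreover $\sum_i(\Delta_iK)^2\to\sum_t(\Delta K_t)^2$ boundedly. By \eqref{orth}, and by \eqref{weak} with $\zeta=K_T$,
\[
\E V_{\pi_n}^2\longrightarrow\E K_T^2+\E\sum_t(\Delta K_t)^2=\E\hK^2 .
\]
Let $V$ be a limit in law of a subsequence of $V_{\pi_n}$. By Step 4, $\E(V-a)^+\le\E(\hK-a)^+$ for all $a\ge0$. Both sides are continuous in $a$, and both have integral $\frac12\E\hK^2$ over $[0,\infty)$. Hence they coincide, and $V$ has the law of $\hK$. Consequently $\E\Phi(V_{\pi_n})\to\E\Phi(\hK)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
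As $K$ is predictable, there are increasing stopping times $\rho_m\le T$ such that $K_{\rho_m}$ is bounded and $\PP(\rho_m=T)\to1$. The theorem holds for $K^{\rho_m}$ by \eqref{jensen} and Proposition \ref{bdd}, with $\Phi(x)=x^p$ if $p\ge1$ and $\Phi(x)=-x^p$ if $p\le1$.

Put $v_\pi=\E V_\pi(Y)^p$ and $v^m_\pi=\E V_\pi(K^{\rho_m})^p$. Lemma \ref{loc} and the uniform integrability of $V_\pi(K^{\rho_m})^p$ give $\liminf_{|\pi|\to0}(v_\pi-v^m_\pi)\ge0$. If $K_T\notin L^p$, it follows that
\[
\liminf_{|\pi|\to0}v_\pi\ge(1\wedge\gamma_p^p)\sup_m\E K_{\rho_m}^p=\infty ,
\]
and all quantities in the theorem are infinite. If $K_T\in L^p$, Lemmas \ref{loc} and \ref{ui} give
\[
\limsup_{|\pi|\to0}|v_\pi-v^m_\pi|\le\sup_\pi\E\big[V_\pi(Y)^p\one_{\{\rho_m<T\}}\big]\longrightarrow0\quad\text{as }m\to\infty .
\]
We conclude by monotone convergence, since $K_{\rho_m}\uparrow K_T$ and, using the same exponential variables, $\widehat{K^{\rho_m}}\uparrow\hK$.
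\end{proof}

We can now characterize semimartingales by one sequence of partitions. Part (i) below is close to Beiglb\"ock, Schachermayer and Veliyev \cite{BSV}, who use stopped discrete Doob decompositions to prove the Bichteler--Dellacherie theorem.

\begin{thm}\label{char}
Let $Y\in\DD$, and let $(\pi_n)$ be any sequence of partitions with $|\pi_n|\to0$.

{\rm(i)} $Y$ is a semimartingale if and only if $(V_{\pi_n}(Y))$ is bounded in probability.

{\rm(ii)} Let $0<p<\infty$. Then $Y$ is a semimartingale with $K_T\in L^p$ if and only if $\liminf_n\|V_{\pi_n}(Y)\|_p<\infty$. In that case $\sup_\pi\|V_\pi(Y)\|_p<\infty$.
\end{thm}

\begin{proof}
By Lemma \ref{ui} and Theorem \ref{main}, only sufficiency in (i) needs proof. By the Bichteler--Dellacherie theorem \cite{Protter}, we must show that the elementary integrals
\[
I=\sum_jh_j(Y_{s_{j+1}}-Y_{s_j})
\]
are bounded in probability. Here $(s_j)$ is a partition, $h_j$ is $\cF_{s_j}$-measurable, and $|h_j|\le1$. Put $H=\sum_jh_j\one_{[s_j,s_{j+1})}$. Along $\pi_n=(\tau_i)$,
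\[
I_n:=\sum_iH_{\tau_i}\Delta_iY=\sum_jh_j\big(Y_{s_{j+1}^{\pi_n}}-Y_{s_j^{\pi_n}}\big)\longrightarrow I\quad\text{a.s.}
\]
Let $a_i=\E_{\tau_i}\Delta_iY$, and let $\nu$ be the first $i$ with $\sum_{l\le i}|a_l|>\lambda$. The martingale $N_k=\sum_{i<k\wedge\nu}(\Delta_iY-a_i)$ satisfies $\E|N_k|\le2\|Y\|_\DD+\lambda$. By Burkholder's inequality \cite{Bu}, a transform of $N$ by a predictable sequence bounded by one exceeds $\mu$ in modulus with probability at most $2\sup_k\E|N_k|/\mu$. Thus
\[
\PP(|I|>\lambda+\mu)\le\liminf_n\PP(|I_n|>\lambda+\mu)\le\sup_n\PP(V_{\pi_n}(Y)>\lambda)+\frac{4\|Y\|_\DD+2\lambda}{\mu}.
\]
It remains to take first $\lambda$ and then $\mu$ large.
\end{proof}

The norm of Pham and Zhang is given by $\|Y\|_\PP^2=\E(Y^*)^2+\sup_\pi\E V_\pi(Y)^2$. Let $\|Y\|_\circ\le\|Y\|_\PP$ be defined in the same way, with $\liminf_{|\pi|\to0}$ in place of $\sup_\pi$.

\begin{cor}\label{two}
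An adapted c\`adl\`ag process $Y$ is a square integrable semimartingale if and only if $\|Y\|_\circ<\infty$. In that case
\[
\frac{3-\sqrt5}{4}\,\|Y\|_\circ^2\le\E\big[Y_0^2+\langle M\rangle_T+K_T^2\big]\le2\|Y\|_\circ^2 .
\]
Both constants are optimal, even in a Brownian filtration.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{char}. Put $y=\|Y^*\|_2$, $v=\|K_T\|_2$ and $m=\|Y_0+M_T\|_2$. The middle term is $m^2+v^2$, and $\|Y\|_\circ^2=y^2+v^2$ by Theorem \ref{main}. Doob's inequality gives $y\le2m+v$, so
\[
y^2+v^2\le4m^2+4mv+2v^2\le(3+\sqrt5)(m^2+v^2).
\]
Since $\int Y_-\,dM$ and $[M,A]$ are martingales, It\^o's formula gives
\[
m^2\le\E\Big[Y_T^2-2\int_0^TY_{t-}\,dA_t\Big]\le y^2+2yv .
\]
Hence $m^2+v^2\le(y+v)^2\le2(y^2+v^2)$. Optimality is shown in Example \ref{eg2}.
\end{proof}

\section{Semimartingales between Two Barriers}

We keep the general filtration of Section 2 and make the following assumption.

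\begin{assum}\label{ass}
The processes $L\le U$ are adapted and c\`adl\`ag, $L^+,U^-\in\DD$, and $L_T=U_T=:\xi$.
\end{assum}

For a doubly reflected BSDE the last condition costs nothing, because both barriers may be redefined at time $T$ as the terminal value. Following \cite{PZ}, put
\[
V_\pi(L,U)=\sum_i\Big[(\E_{\tau_i}L_{\tau_{i+1}}-U_{\tau_i})^++(L_{\tau_i}-\E_{\tau_i}U_{\tau_{i+1}})^+\Big].
\]
Let $v_p=\sup_\pi\|V_\pi(L,U)\|_p$ and $R=\sup_{s,t}(L_s-U_t)^+$. Let $m_p$ be the infimum of $\|K_T\|_p$ over all semimartingales $Y\in\DD$ with $L\le Y\le U$. Finally, let $\Theta\in\DD$ be the Snell envelope of $L^++U^-$.

\begin{thm}\label{bar}
Let Assumption \ref{ass} hold.

{\rm(i)} There is a semimartingale between $L$ and $U$ if and only if $\{V_\pi(L,U)\}_\pi$ is bounded in probability.

{\rm(ii)} $m_1=v_1$.

{\rm(iii)} For $1<p<\infty$ we have $v_p/p\le m_p\le p\,(v_p+\|R\|_p)$.

\noindent When finite, the upper bounds for $m_p$ in {\rm(ii)} and {\rm(iii)} are satisfied by a semimartingale with $|Y|\le\Theta$.
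\end{thm}

\begin{rem}
By Doob's inequality, $\|\Theta^*\|_p\le\frac p{p-1}\|(L^++U^-)^*\|_p$. So under Assumption \ref{ass}, parts (ii) and (iii) give the estimates of \cite[Theorem 4.1]{KR} with explicit constants. The bound $v_p\le p\,m_p$ is \cite[Proposition 4.2]{KR}. The growth of order $p$ in the upper bound is optimal, see Example \ref{egp}.

Theorem 4.1 of \cite{KR} is stated without the condition $L_T=U_T$. Example \ref{egT} shows that it fails in that generality. This does not affect the case $L=U$ quoted in the Introduction.
\end{rem}

\subsection{Proof of Theorem \ref{bar}}

We begin on the grid $t_k=kT/N$, where $N=2^n$, and write $k$ for $t_k$ in subscripts. Define the value of the discrete Dynkin game, its drift, and the variation of the drift by
\[
X_N=\xi,\quad X_k=(\E_kX_{k+1}\vee L_k)\wedge U_k,\quad a_k=\E_kX_{k+1}-X_k,\quad C_k=\sum_{l<k}|a_l|,
\]
with $a_N=0$. By backward induction, $|X_k|\le\Theta_k$. The next lemma uses the alternating stopping times of \cite{PZ}.

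\begin{lem}\label{disc}
There is a partition $\pi$ such that $V=V_\pi(L,U)$ satisfies $\E C_N=\E V$ and, for all $k$ and all $\lambda,\mu>0$,
\[
\E_k[C_N-C_k]\le\E_k[V+R],\qquad\PP(C_N>\mu)\le\PP(V>\lambda)+\lambda/\mu .
\]
\end{lem}

\begin{proof}
Put $\sigma_0=\min\{k:a_k\ne0\}\wedge N$ and $\sigma_{j+1}=\min\{k>\sigma_j:a_ka_{\sigma_j}<0\}\wedge N$. Let $\pi$ consist of $0,t_{\sigma_0},\dots,t_{\sigma_N}=T$. Put $z_j=C_{\sigma_{j+1}}-C_{\sigma_j}$ and $d_j=\E_{\sigma_j}z_j$.

On $\{a_{\sigma_j}>0\}$ we have $X_{\sigma_j}=U_{\sigma_j}$, and $a_k\ge0$ for $\sigma_j\le k<\sigma_{j+1}$. We also have $X_{\sigma_{j+1}}=L_{\sigma_{j+1}}$ there; when $\sigma_{j+1}=N$, this uses $L_T=\xi$. Hence $d_j=\E_{\sigma_j}L_{\sigma_{j+1}}-U_{\sigma_j}$ on this event. Symmetrically, $d_j=L_{\sigma_j}-\E_{\sigma_j}U_{\sigma_{j+1}}$ on $\{a_{\sigma_j}<0\}$. All other terms of $V$ vanish, because $L\le X\le U$. So $V=\sum_jd_j$ and $C_N=\sum_jz_j$, which gives $\E C_N=\E V$.

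Fix $k$, and let $\kappa=\min\{\sigma_j:\sigma_j\ge k\}$ and $\alpha=\min\{l\ge k:a_l\ne0\}\wedge N$. Then $\alpha\le\kappa$, $C_\alpha=C_k$, and
\[
\E_k[C_N-C_\kappa]=\E_k\sum_j\one_{\{\sigma_j\ge k\}}d_j\le\E_kV .
\]
On $\{\alpha<\kappa\}$, the computation above shows that $\E_\alpha[C_\kappa-C_\alpha]$ equals $\E_\alpha[L_\kappa-U_\alpha]$ or $\E_\alpha[L_\alpha-U_\kappa]$, according to the sign of $a_\alpha$. Both are at most $\E_\alpha R$. This proves the first inequality.

Finally let $\nu$ be the first $j$ with $d_0+\dots+d_j>\lambda$. Then $\E\sum_{j<\nu}z_j=\E\sum_{j<\nu}d_j\le\lambda$, and $\sum_{j<\nu}z_j=C_N$ on $\{V\le\lambda\}$. Markov's inequality gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bar}]
{\it Step 1: necessity.} If a semimartingale $Y$ lies between the barriers, so does the semimartingale $(Y\wedge\Theta)\vee(-\Theta)\in\DD$. For $Y\in\DD$ between the barriers, $V_\pi(L,U)\le V_\pi(Y)$. Lemma \ref{ui} gives necessity in (i), and \eqref{dual} gives $v_p\le p\,m_p$ for $p\ge1$.

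\medskip
{\it Step 2: sufficiency in {\rm(i)}.} Put $h_k=e^{-C_k}$. As $h_{k+1}$ is $\cF_k$-measurable,
\[
\E_k[h_{k+1}X_{k+1}]-h_kX_k=h_{k+1}a_k-(h_k-h_{k+1})X_k .
\]
Here $\sum_kh_{k+1}|a_k|\le1$, and
\[
\E\sum_k(h_k-h_{k+1})|X_k|\le\E\sum_k(h_k\Theta_k-h_{k+1}\Theta_{k+1})\le\E\Theta_0 .
\]
Thus $\E V_\pi(hX)\le1+\E\Theta_0$ for the grid, and hence for each coarser deterministic partition.

We now display the dependence on $n$. By uniform integrability, along a subsequence, $h^n_t\to h_t$ and $h^n_tX^n_t\to Q_t$ weakly in $L^1$ for every dyadic time $t$. The limits are adapted, $h$ is nonincreasing, and $hL\le Q\le hU$. By Lemma \ref{disc}, $(C^n_T)$ is bounded in probability, so $h_T>0$ a.s.

By weak lower semicontinuity, $\E V_\pi(Q)\le1+\E\Theta_0$ for all deterministic dyadic partitions. By Rao's decomposition \cite{Rao2}, $Q$ is a difference of two nonnegative supermartingales indexed by the dyadic times. Replace $Q$ and $h$ by their right limits on $[0,T)$. Then $Q$ is a semimartingale and $1/h$ is finite and nondecreasing. So $Q/h$ is a semimartingale, and it lies between $L$ and $U$ by right continuity.

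\medskip
{\it Step 3: the upper bounds.} We may assume that $v_1<\infty$. We use a pair of supermartingales, as in Bismut \cite{Bi}. On the grid, put
\[
I_k=\E_k\sum_{l\ge k}a_l^-,\qquad J_k=\E_k\sum_{l\ge k}a_l^+,\qquad\text{so that}\quad X_k=\E_k\xi+I_k-J_k .
\]
Suppose that nonnegative supermartingales $I',J'$ satisfy $L_k\le\E_k\xi+I'_k-J'_k\le U_k$ for all $k$. Then $I\le I'$ and $J\le J'$ by backward induction. Indeed, if $a_k<0$, then $J_k=\E_kJ_{k+1}\le J'_k$ and $I_k=L_k-\E_k\xi+J_k\le I'_k$. The case $a_k>0$ is symmetric, and the case $a_k=0$ is immediate.

It follows that $I^n_t$ and $J^n_t$ increase with $n$. By Lemma \ref{disc}, $\E[I^n_0+J^n_0]\le v_1$. Pass to the limit at dyadic times, and then take right limits on $[0,T)$. We obtain nonnegative c\`adl\`ag supermartingales $I,J$ with $\E[I_0+J_0]\le v_1$. The semimartingale $Y_t=\E_t\xi+I_t-J_t$ lies between the barriers, and $|Y|\le\Theta$.

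Let $\bar C$ be the sum of the predictable nondecreasing processes in the Doob--Meyer decompositions of $I$ and $J$. Then $K_T\le\bar C_T$ and $\E_\tau[\bar C_T-\bar C_\tau]\le I_\tau+J_\tau$. In particular $\E K_T\le v_1$, which proves (ii).

For (iii), assume $v_p+\|R\|_p<\infty$, and let $\eta$ be a weak limit point in $L^p$ of the variables $V^n+R$ from Lemma \ref{disc}. That lemma and right continuity give $I_\tau+J_\tau\le\E_\tau\eta$. By \eqref{GN}, $\|K_T\|_p\le p\|\eta\|_p\le p\,(v_p+\|R\|_p)$.
\end{proof}

\section{Semimartingales under $G$-expectation}

\subsection{Definitions}

Let $\FF$ be a right continuous filtration and $\cP$ a family of probability measures. Let $\cP(\tau,\PP)$ be the set of $\PP'\in\cP$ that agree with $\PP$ on $\cF_\tau$. As in \cite{PZ}, put
\[
\E^{G,\PP}_\tau[\xi]=\esssup_{\PP'\in\cP(\tau,\PP)}\E_\tau^{\PP'}[\xi],\qquad\PP\text{-a.s.}
\]
We consider adapted c\`adl\`ag processes $Y$ such that every $Y_\tau$ is integrable under every $\PP\in\cP$. Such a process is a $G$-submartingale if $Y_{\tau_1}\le\E^{G,\PP}_{\tau_1}[Y_{\tau_2}]$ for all $\PP\in\cP$ and all stopping times $\tau_1\le\tau_2$. It is a $G$-martingale if equality always holds. We apply Section 2 under each $\PP$ in the completed filtration. We write $A^\PP$ and $K^\PP$ accordingly, and $A^\PP=A^{\PP,+}-A^{\PP,-}$ for the Jordan decomposition.

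In the {\it canonical model}, $\Omega$ is the space of continuous real paths starting at zero, $B$ is the coordinate process, and $\FF^0$ is its raw filtration. Fix $0<\underline\sigma<\overline\sigma$. We consider two families.
\begin{itemize}
\item $\cP_S$ consists of the laws of $\int\sigma\,dB$ under Wiener measure, where $\sigma$ is progressive with values in $[\underline\sigma,\overline\sigma]$. This is the family of \cite[Example 4.2]{PZ}.
\item $\cP_W$ consists of all laws under which $B$ is a martingale with $\underline\sigma^2dt\le d\langle B\rangle_t\le\overline\sigma^2dt$.
\end{itemize}
In either case $\FF$ is the right limit of $\FF^0$, augmented by the polar sets. Using pathwise quadratic variation, we fix an $\FF^0$-adapted process $Q$ with Lipschitz paths which equals $\langle B\rangle$ under every $\PP\in\cP_W$.

\subsection{A criterion for $\cP$-semimartingales}

For a general family $\cP$, put $G^\PP_\pi(Y)=\sum_i(\E^{G,\PP}_{\tau_i}[Y_{\tau_{i+1}}]-Y_{\tau_i})^+$.

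\begin{thm}\label{Gest}
Let $1\le p<\infty$ and $\PP\in\cP$, and let $(\pi_n)$ be deterministic partitions with $|\pi_n|\to0$. If the right side below is finite, then $Y$ is a $\PP$-semimartingale and
\[
\|K_T^\PP\|_{L^p(\PP)}\le2p\Big(\|Y^*\|_{L^p(\PP)}+\liminf_n\|G^\PP_{\pi_n}(Y)\|_{L^p(\PP)}\Big).
\]
\end{thm}

\begin{proof}
Let $a_i=\E^\PP_{\tau_i}\Delta_iY$. Then $\sum_ia_i^+\le G^\PP_\pi(Y)$ and $|a_i|=2a_i^+-a_i$. Hence
\[
\E^\PP_{\tau_j}\sum_{i\ge j}|a_i|\le\E^\PP_{\tau_j}\big[2G^\PP_\pi(Y)+Y_{\tau_j}-Y_T\big]\le2\,\E^\PP_{\tau_j}\big[G^\PP_\pi(Y)+Y^*\big].
\]
By \eqref{GN}, $\|V_\pi(Y)\|_p\le2p\|G^\PP_\pi(Y)+Y^*\|_p$ under $\PP$. Now apply Theorems \ref{char} and \ref{main}.
\end{proof}

\begin{rem}
The criterion in \cite[Section 4.2]{PZ} takes $p=2$, absolute values instead of positive parts, and the supremum over all partitions into stopping times. In the canonical model that supremum is infinite even for $Y_t=t$. To see this, for $i\le n$ let $\tau_i=iT/(2n)$ if $Q_s=\underline\sigma^2s$ up to that time, and $\tau_i=T$ otherwise. Under the law with volatility $\underline\sigma$, each of the first $n$ terms of $G^\PP_\pi(Y)$ is at least $T/2$. The passage to deterministic partitions is thus a real gain.
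\end{rem}

\subsection{The Doob--Meyer conjecture for $G$-submartingales}

Pham and Zhang \cite[Section 4.3]{PZ} conjectured that every $G$-submartingale with $\sup_{\PP\in\cP}\|Y\|_\PP<\infty$ satisfies
\begin{equation}\label{conj}
A^{\PP,-}_t=\essinf_{\PP'\in\cP(t,\PP)}\E^{\PP'}_t\big[A_T^{\PP',-}\big],\qquad\PP\text{-a.s.}
\end{equation}
After aggregation, this would express $Y$ as a $G$-martingale plus a nondecreasing process.

\begin{thm}\label{false}
In the canonical model, with $\cP=\cP_S$ or $\cP=\cP_W$, there is a $G$-submartingale $Y$ with $1$-Lipschitz paths such that, for every $\PP\in\cP$,
\[
\|Y\|_\PP^2\le5T^2\qquad\text{and}\qquad A_T^{\PP,-}\ge T/3\quad\PP\text{-a.s.}
\]
Hence \eqref{conj} fails at $t=0$. Moreover, $Y$ is not the sum of a $G$-martingale and an adapted c\`adl\`ag nondecreasing process.
\end{thm}

\begin{proof}
{\it Step 1: construction.} For $u\ge0$, put $b(u)=1$ if $2^k<u\le\frac32\,2^k$ for some $k\in\mathbb Z$, and $b(u)=-1$ otherwise. In particular $b(0)=-1$. The function $g(u)=\int_0^ub(s)\,ds$ vanishes at the points $2^k$ and satisfies
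\begin{equation}\label{g}
0\le g(u)\le u/3 .
\end{equation}
Define
\[
r_t=\max\{u\in[0,t]:Q\text{ is affine on }[t-u,t]\},\qquad Y_t=\int_0^tb(r_s)\,ds .
\]
The process $r$ is progressive, because $Q$ is continuous and adapted. Under every $\PP$ we have $A^\PP=Y$ and $K^\PP_t=t$. So $\|Y\|^2_\PP\le5T^2$ by \eqref{dual}.

Fix a path, and let $[s_j,t_j]$ be the maximal nondegenerate intervals on which $Q$ is affine. The intervals $(s_j,t_j]$ are disjoint. We have $r_t=t-s_j$ on $(s_j,t_j]$, and $r_t=0$ outside their union. By \eqref{g}, $Y_T\le\sum_jg(t_j-s_j)\le T/3$. Therefore $A_T^{\PP,-}=(T-Y_T)/2\ge T/3$.

\medskip
{\it Step 2: $Y$ is a $G$-submartingale.} Fix $\PP\in\cP$, stopping times $\tau_1\le\tau_2$, and $\e>0$. Put $\theta=\e(\lfloor\tau_1/\e\rfloor+1)\wedge T$. Up to polar sets, $\theta$ is an $\FF^0$-stopping time and $\cF_{\tau_1}\subset\cF^0_\theta$. Let $c=\underline\sigma$ if $Q$ is affine with slope $\overline\sigma^2$ on some left neighborhood of $\theta$, and $c=\overline\sigma$ otherwise. Then $c$ is $\cF^0_\theta$-measurable.

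Let $\PP'$ be the law which follows $\PP$ up to time $\theta$ and continues with constant volatility $c$. It belongs to $\cP_W$. If $\PP\in\cP_S$ is the law of $X=\int\sigma\,dB$, then $\PP'$ is obtained by replacing $\sigma$ with $c(X)$ after time $\theta(X)$, so $\PP'\in\cP_S$. In both cases $\PP'\in\cP(\tau_1,\PP)$.

By the choice of $c$, $\PP'$-a.s.\ we have $r_t=t-\theta$ for all $t>\theta$. Thus $Y_t-Y_\theta=g(t-\theta)\ge0$ for $t\ge\theta$. Since $Y$ is $1$-Lipschitz and $0\le\theta-\tau_1\le\e$, it follows that $Y_{\tau_2}\ge Y_{\tau_1}-\e$, $\PP'$-a.s. Hence $\E^{G,\PP}_{\tau_1}[Y_{\tau_2}]\ge Y_{\tau_1}-\e$, and $\e$ is arbitrary.

\medskip
{\it Step 3: there is no decomposition.} Suppose that $Y=N+C$, where $N$ is a $G$-martingale and $C$ is nondecreasing. We may take $C_0=0$, so that $N_0=0$. Fix $\PP\in\cP$, and let $\tilde C$ be the $\PP$-compensator of $C$. Since $N$ is a $\PP$-supermartingale, $\tilde C-Y$ is nondecreasing. Now $Y=\tilde C-(\tilde C-Y)$, so minimality of the Jordan decomposition gives $\tilde C_T-Y_T\ge A^{\PP,-}_T\ge T/3$. Thus $\E^\PP_0[N_T]\le-T/3$ for every $\PP\in\cP$. This contradicts $\E^{G,\PP}_0[N_T]=0$.
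\end{proof}

The identity \eqref{conj} can be recovered from continuity in $\omega$. Let $C_b(\Omega_t)$ denote the bounded continuous $\cF^0_t$-measurable functions. Let $L^1_G(\Omega_t)$ be their completion under $\hE|\cdot|$, where $\hE=\sup_{\PP\in\cP_W}\E^\PP$. We use the following standard facts \cite{DHP,DNS,Peng}. The family $\cP_W$ is convex and weakly compact, and $\hE$ is Peng's $G$-expectation on $L^1_G(\Omega_T)$. Its conditional version $\hE_s$ takes values in $L^1_G(\Omega_s)$ and satisfies $\hE_s\xi\ge\E_s^{G,\PP}[\xi]$. Moreover,
\begin{equation}\label{tower}
\hE[\eta+h\xi]=\hE[\eta+h\,\hE_s\xi]
\end{equation}
for $\xi\in L^1_G(\Omega_T)$, $\eta\in L^1_G(\Omega_s)$ and $0\le h\in C_b(\Omega_s)$.

\begin{thm}\label{true}
Let $\cP=\cP_W$, and let $Y$ be a $G$-submartingale with $Y_t\in L^1_G(\Omega_t)$ for all $t$. For every $s$ and $\PP\in\cP_W$ there is $\PP'\in\cP_W$, equal to $\PP$ on $\cF^0_s$, under which $Y$ is a submartingale on $[s,T]$. If in addition $\|Y\|_\PP<\infty$ for all $\PP\in\cP_W$, then \eqref{conj} holds.
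\end{thm}

\begin{proof}
Let $\mathcal C$ be the set of all variables
\[
\xi=\varphi-\E^\PP\varphi+\sum_ih_i(Y_{t_{i+1}}-Y_{t_i}),
\]
where $s=t_0<\dots<t_n=T$, $\varphi\in C_b(\Omega_s)$ and $0\le h_i\in C_b(\Omega_{t_i})$. By taking common refinements, we see that $\mathcal C$ is a convex cone. Since $Y_{t_i}\le\hE_{t_i}Y_{t_{i+1}}$, repeated use of \eqref{tower} gives $\hE\xi\ge\hE\varphi-\E^\PP\varphi\ge0$.

For $\xi\in\mathcal C$, the map $\PP'\mapsto\E^{\PP'}\xi$ is affine. It is weakly continuous on $\cP_W$, being a uniform limit of weakly continuous maps. By the minimax theorem \cite{Fan},
\[
\max_{\PP'\in\cP_W}\inf_{\xi\in\mathcal C}\E^{\PP'}\xi=\inf_{\xi\in\mathcal C}\hE\xi\ge0 .
\]
Let $\PP'$ be a maximizer. Taking $h_i=0$ and both signs of $\varphi$ shows that $\PP'=\PP$ on $\cF^0_s$. Taking $\varphi=0$ shows that $Y$ is a $\PP'$-submartingale on $[s,T]$ for $\FF^0$. By right continuity it is also one for $\FF$.

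For the last assertion, note that the drift of $Y$ on $[0,s]$ depends only on the restriction of the law to $\cF^0_s$. This gives the inequality $\le$ in \eqref{conj}, with equality if $t=T$. If $t<s\le T$, the law $\PP'$ just constructed belongs to $\cP(t,\PP)$, and $A^{\PP',-}$ is constant on $[s,T]$. Hence $\E^{\PP'}_t[A^{\PP',-}_T]=\E^\PP_t[A^{\PP,-}_s]$. This decreases to $A^{\PP,-}_t$ as $s\downarrow t$.
\end{proof}

Theorem \ref{true} does not assert that the processes $A^{\PP,-}$ have a quasi-continuous aggregator. We also leave open whether \eqref{conj} holds for quasi-continuous $Y$ under the smaller family $\cP_S$.

\section{Appendix}

We first show that the constants of Corollary \ref{two} are optimal.

\begin{eg}\label{eg2}
A Brownian filtration on $[0,T)$ carries a deterministic time change of a Brownian motion on $[0,\infty)$. We may therefore use Brownian motion run up to any finite stopping time.

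(i) Let $Y$ be Brownian motion started at $0$, reflected at $\pm1$, and stopped when the total reflection $K$ reaches $1$. Then $Y^*=|Y_T|=K_T=1$. It\^o's formula gives $\E\langle M\rangle_T=\E[Y_T^2+2K_T]=3$. So the middle term in Corollary \ref{two} is $4$, and $\|Y\|_\circ^2=2$.

(ii) Let $N$ be Brownian motion started at $1$, with running maximum $\bar N$. Stop it when $N=\alpha\bar N$, where $\frac12<\alpha<1$. Then $\PP(\bar N_T>x)=x^{-1/(1-\alpha)}$ for $x\ge1$; this is the usual extremal example for Doob's inequality. Thus $\|\bar N_T\|_2$ is finite and tends to infinity as $\alpha\downarrow\frac12$. For $Y=N+\kappa(\bar N-1)$ with $\kappa>0$, we have $Y^*=(1+\kappa)\bar N_T-\kappa$. As $\alpha\downarrow\frac12$,
\[
\frac{\|Y\|_\circ^2}{\E[Y_0^2+\langle M\rangle_T+K_T^2]}\longrightarrow\frac{(1+\kappa)^2+\kappa^2}{\frac14+\kappa^2}.
\]
For $\kappa=(\sqrt5-1)/4$ the limit is $3+\sqrt5=4/(3-\sqrt5)$.
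\end{eg}

Next, the factor $p$ in the upper bound of Theorem \ref{bar}(iii) cannot be replaced by anything smaller than $p/(2e)$.

\begin{eg}\label{egp}
After rescaling time, let $T=p$. Let $\FF$ be generated by $\one_{\{\theta\le t\}}$, where $\theta$ is exponential with mean one. Put $L_t=\one_{\{t<\theta\wedge T\}}$ and $U=e^TL$, so that $R\le1$. For any partition there are constants $s_0\le\dots\le s_n$ with $\tau_i\wedge\theta=s_i\wedge\theta$. If $s_{i+1}<T$, then $\E_{\tau_i}U_{\tau_{i+1}}\ge1$ on $\{\tau_i<\theta\}$. So only the index with $s_i<T=s_{i+1}$ contributes to $V_\pi(L,U)$, and $v_p\le1$.

Let $Y$ be a semimartingale between the barriers with $K_T\in L^p$. It vanishes from time $\theta\wedge T$ on, so $K_t=k(t\wedge\theta)$ for a deterministic function $k$. Put $f(t)=\E[K_T\,|\,\theta>t]$. Since $\E_t[K_T-K_t]\ge Y_t$, we have $f-k\ge1$ on $[0,T)$. Also $f$ is absolutely continuous with $f'=f-k$ a.e. Hence $f(p-1)\ge p$, and
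\[
\|K_T\|_p\ge f(p-1)\,\PP(\theta>p-1)^{1/p}\ge p/e .
\]
\end{eg}

Finally, if $L_T=U_T$ is not assumed, it can happen that $L^+,U^-\le1$ and $V_\pi(L,U)=0$ for all $\pi$, although no semimartingale lies between $L$ and $U$.

\begin{eg}\label{egT}
Let $0=t_0<t_1<\cdots$ increase to $T$. Put $f=(-1)^k/(k+1)$ on $[t_k,t_{k+1})$ and $f(T)=0$. This function is c\`adl\`ag and has infinite variation. Let $\FF$ be generated by $\one_{\{\theta\le t\}}$, where $\PP(\theta=t_k)=2^{-k-1}$ for $k\ge1$ and $\PP(\theta=\infty)=\frac12$. Define
\[
L_t=U_t=f(t)\ \text{ if }t<\theta,\qquad U_t=-L_t=2^{k+2}\ \text{ if }t\ge\theta=t_k .
\]

Consider the term of $V_\pi(L,U)$ associated with stopping times $\sigma\le\tau$. It vanishes on $\{\sigma\ge\theta\wedge T\}$. The event $\{t_k\le\sigma<t_{k+1},\,\sigma<\theta\}$ is either null or equal to the atom $\{\theta>t_k\}$ of $\cF_{t_k}$. On this atom, either $\tau<t_{k+1}$ a.s.\ or $\tau\ge t_{k+1}$ a.s. In the first case the barriers are constant on $[\sigma,\tau]$. In the second case
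\[
\E_\sigma U_\tau\ge2^{k+3}\cdot2^{-k-2}-1=1\ge L_\sigma ,
\]
and likewise $\E_\sigma L_\tau\le-1\le U_\sigma$. Hence $V_\pi(L,U)=0$ for every $\pi$.

A semimartingale between the barriers would remain a semimartingale under the absolutely continuous measure $\PP(\,\cdot\,|\,\theta=\infty)$. Under that measure it equals $f$. This is impossible, since a deterministic semimartingale has finite variation.
\end{eg}

\end{document}
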